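\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Equal Minors of Totally Positive Matrices\\ and Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farber, Ray and Smorodinsky proved that one value occurs
$O(n^{d-\frac{d}{d+1}})$ times among the $d\times d$ minors of a totally
positive $d\times n$ matrix, and that this is sharp for $d=2$. Their proof
rests on a point-hyperplane incidence theorem. We give a short proof that uses
only basic properties of determinants and three counting steps. It needs no
prior incidence bound, crossing lemma, partition of space or polynomial method,
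and it yields the stronger estimate $O(n^{d-1+\frac{1}{2d-1}})$. Sharpness for
$d=2$ is shown by an explicit matrix.
\end{abstract}

\section{Introduction and background}

\subsection{Incidence bounds}

An \emph{incidence} between a set of points and a set of curves or hyperplanes
is a pair formed by a point and an object that contains it. The basic estimate
is due to Szemer\'edi and Trotter.

\begin{theorem}[\cite{ST}]\label{st}
Any $n$ points and $N$ lines in the plane have $O((nN)^{2/3}+n+N)$ incidences.
\end{theorem}

The standard short proof, by Sz\'ekely \cite{Sz}, applies the crossing lemma,
which in turn comes from Euler's formula and random sampling. Other proofs use
cuttings \cite{CEGSW} or polynomial partitioning \cite{KMS}. Recently Lewko
\cite{Lew} found a proof by interpolation and a B\'ezout-type multiplicity
estimate, which works over any field of characteristic zero and has an analogue
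in positive characteristic; see also Miao and Xie \cite{MX}.

For curves that meet pairwise at most $d-1$ times, Pach and Sharir \cite{PS}
obtained the bound $O(n^{\frac{d}{2d-1}}N^{\frac{2d-2}{2d-1}}+n+N)$ from the
crossing lemma. Suk and Zhou \cite{SZ} have reproved it with planar separators.
For hyperplanes in $\R^d$, Apfelbaum and Sharir \cite{AS} proved the bound
$O((nN)^{\frac{d}{d+1}}+n+N)$ when a fixed complete bipartite subgraph is
forbidden in the incidence graph. These results are quoted for comparison, and
none of them is used below.

\subsection{Equal minors of totally positive matrices}

A real matrix is \emph{totally positive} (TP) if all of its minors are positive.
Throughout, $d\ge2$ is fixed, implied constants depend only on $d$, and
$[n]=\{1,\dots,n\}$. Repeated entries of TP matrices were studied in
\cite{FFJM}. For repeated maximal minors, Farber, Ray and Smorodinsky proved the
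following.

\begin{theorem}[\cite{FRS}]\label{frs}
In a $d\times n$ TP matrix, the number of $d\times d$ minors with any given
value is $O(n^{d-\frac{d}{d+1}})$. For $d=2$ this order of magnitude is attained.
\end{theorem}

They associate a hyperplane with every $d-1$ columns and then apply the bound of
Apfelbaum and Sharir. For $d=3$, a second incidence theorem gives them
$O(n^{11/5})$. Do \cite{Do} later studied the problem without positivity.

We keep these hyperplanes but count their incidences directly. The outcome is
the following upper bound.

\begin{theorem}\label{main}
Let $A$ be a $d\times n$ matrix whose $d\times d$ minors are all positive. Then
the number of these minors with any given value is $O(n^{d-1+\frac{1}{2d-1}})$.
\end{theorem}

Since $d-\frac{d}{d+1}=d-1+\frac1{d+1}$ and $2d-1\ge d+1$, this contains the
upper bound of Theorem~\ref{frs}. It also gives the exponent $11/5$ for $d=3$,
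and it improves the exponents of \cite{FRS} for all $d\ge4$.

The idea is to evaluate the linear forms that define the hyperplanes on the
columns, from left to right, and to record only their \emph{ranks}. By
positivity, two forms can change places only $d-1$ times, so ranks usually move
slowly. At any one column, however, each rank is held by just one form. These
two facts replace the usual geometric tools.

Several ingredients have earlier sources. Lemma~\ref{meet} is a version of the
classical variation-diminishing property of Gantmacher and Krein (see
\cite{Karp}). It makes the hyperplanes behave like plane curves that meet at
most $d-1$ times, which is why our exponent agrees with that of \cite{PS}.
Charging runs of consecutive incidences to crossings comes from \cite{Sz,PS}.
Ranks are the levels of an arrangement, which Matou\v{s}ek \cite{Mat} used to
construct cuttings. For Cartesian products, counting consecutive points of
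nearby rank appears in work of Solymosi \cite{Sol} and of Solymosi and Tardos
\cite{SoT}. We have not found the count in Theorem~\ref{inc}, which needs no
product structure, in the literature.

\subsection{Outline}

Section~\ref{two} gives the extremal example for $d=2$. Section~\ref{general}
proves the upper bound for all $d\ge2$ and can be read on its own. Together they
prove Theorem~\ref{frs} in full. Section~\ref{disc} contains closing comments
and a question.

\section{Totally positive matrices with two rows}\label{two}

As in \cite{FRS}, the example comes from a configuration of points and lines
with many incidences. We use the grid of Elekes \cite{El} and write the columns
down explicitly.

\begin{theorem}\label{lower}
For every $n\ge3$ there is a $2\times n$ TP matrix in which $\Omega(n^{4/3})$ of
the $2\times2$ minors equal $1$.
\end{theorem}

\begin{proof}
Put $m=\lfloor(n/3)^{1/3}\rfloor$ and $\eps=1/(3m)$. For $a,x\in[m]$,
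$b\in[m^2]$ and $y\in[2m^2]$, let
\[
u_{a,b}=\frac1{a+\eps}\begin{pmatrix}1\\ b-\eps a\end{pmatrix},
\qquad
v_{x,y}=\frac1{x+\eps}\begin{pmatrix}1\\ y+\eps x+\eps^2\end{pmatrix}.
\]
These $3m^3$ vectors have positive entries. Their slopes are distinct: the slope
of $u_{a,b}$ lies in $[b-\frac13,b)$ and is strictly decreasing in $a$, while
that of $v_{x,y}$ lies in $(y,y+\frac49]$ and is strictly increasing in $x$. Add
$n-3m^3$ positive vectors with new, distinct slopes. Arranged by increasing
slope, the $n$ vectors are the columns of a TP matrix. Now
\[
\det(u_{a,b},v_{x,y})=\frac{y-b+\eps(a+x)+\eps^2}{ax+\eps(a+x)+\eps^2},
\]
which equals $1$ when $y=ax+b$. In that case $u_{a,b}$ precedes $v_{x,y}$,
because the determinant is positive. Each of the $m^4$ triples $(a,b,x)$ has
$ax+b\in[2m^2]$, and so gives its own minor equal to $1$.
\end{proof}

\section{Columns and hyperplanes in $\R^d$}\label{general}

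In this section $A$ is a $d\times n$ matrix with columns $p_1,\dots,p_n$, all of
whose $d\times d$ minors are positive. In particular, any $d$ columns form a
basis of $\R^d$.

\subsection{Counting incidences}

\begin{definition}
Let $f,g$ be linear forms on $\R^d$ and let $J\subseteq[n]$ be a nonempty
interval. We say that $g$ is \emph{below} $f$ on $J$ if $g(p_j)<f(p_j)$ for all
$j\in J$, and \emph{above} $f$ on $J$ if $g(p_j)>f(p_j)$ for all $j\in J$.
Otherwise $g$ \emph{meets} $f$ on $J$.
\end{definition}

\begin{lemma}\label{meet}
Two distinct linear forms cannot meet on each of $d$ pairwise disjoint intervals.
\end{lemma}

\begin{proof}
Suppose that $g$ meets $f$ on disjoint intervals $J_1,\dots,J_d$, listed from
left to right. Among the columns indexed by $J_i$, the form $f-g$ takes a value
$\ge0$ and a value $\le0$. Hence it vanishes at some convex combination $q_i$ of
these columns. By multilinearity, $\det(q_1,\dots,q_d)$ is a convex combination
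of $d\times d$ minors of $A$, so it is positive. Thus $f-g$ vanishes on a basis,
and $f=g$.
\end{proof}

For a set $F$ of linear forms, let $I(A,F)$ be the number of pairs
$(f,j)\in F\times[n]$ with $f(p_j)=1$.

\begin{theorem}\label{inc}
For every set $F$ of $N$ linear forms on $\R^d$ and every integer $t\ge1$,
\[
I(A,F)\le (d-1)N+d\left(\frac{(d-1)N^2}{t^d}+5nt^{d-1}\right).
\]
\end{theorem}

\begin{proof}
For each $f\in F$, list the indices $k$ with $f(p_k)=1$ in increasing order. Cut
the list into consecutive groups of $d$, discarding at most $d-1$ indices at the
end. Each group gives a \emph{block} $(f;k_1<\dots<k_d)$, whose \emph{span} is
the interval $[k_1,k_d]$. Blocks of the same form have disjoint spans. It
suffices to show that the number of blocks is at most the expression in the
large parentheses.

For each $j\in[n]$, sort $F$ by increasing value at $p_j$, breaking ties
arbitrarily. Let $r_j(f)\in[N]$ be the position of $f$ in this order, and put
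\[
h_j=|\{g\in F: g(p_j)\le1\}|,\qquad s=t^d.
\]
Call an index $j$ a \emph{follower} of $k$ if $j>k$ and $|h_j-h_k|<s$. A block
$(f;k_1,\dots,k_d)$ is \emph{heavy} if at least $s$ other forms of $F$ meet $f$
on its span. A block that is not heavy is \emph{short} if its span contains at
most $t$ followers of $k_1$, and \emph{long} otherwise.

For a block that is not heavy, we claim that
\begin{equation}\label{window}
|h_{k_i}-h_{k_1}|<s\quad(1\le i\le d),
\qquad
|r_j(f)-h_{k_1}|<s\quad(k_1\le j\le k_d).
\end{equation}
Indeed, let $b$ be the number of forms of $F$ below $f$ on the span. Each of the
numbers $r_j(f)$ and $h_{k_i}$ counts these $b$ forms, counts $f$, and counts no
form above $f$. (For $h_{k_i}$, recall that $f(p_{k_i})=1$.) At most $s$ forms
meet $f$, including $f$ itself. So all these numbers lie in $\{b+1,\dots,b+s\}$,
which proves \eqref{window}. We now count the three kinds of blocks.

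\medskip\noindent\emph{Heavy blocks.}
By Lemma~\ref{meet}, a form $g\ne f$ meets $f$ on the spans of at most $d-1$
blocks of $f$. Summing over the pairs $(f,g)$ shows that there are at most
$(d-1)N^2/s$ heavy blocks.

\medskip\noindent\emph{Short blocks.}
By \eqref{window}, the indices $k_2,\dots,k_d$ are followers of $k_1$. As the
block is short, they are among the first $t$ followers of $k_1$. This leaves at
most $nt^{d-1}$ choices for $(k_1,\dots,k_d)$. Each choice determines $f$, which
equals $1$ on the basis $p_{k_1},\dots,p_{k_d}$. So there are at most $nt^{d-1}$
short blocks.

\medskip\noindent\emph{Long blocks.}
The span of a long block contains more than $t$ followers $j$ of $k_1$. By
\eqref{window}, each of them satisfies
\[
|r_j(f)-h_j|\le|r_j(f)-h_{k_1}|+|h_{k_1}-h_j|<2s.
\]
Since every $r_j$ is injective, at most $4sn$ pairs $(f,j)\in F\times[n]$ have
$|r_j(f)-h_j|<2s$. No pair arises from two blocks, because the spans belonging
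to one form are disjoint. So there are at most $4sn/t=4nt^{d-1}$ long blocks.

\medskip
Adding the three counts proves the theorem.
\end{proof}

\subsection{Equal minors}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha>0$ be the given value. For each set
$S=\{i_1<\dots<i_{d-1}\}\subseteq[n]$, define
\[
f_S(x)=\alpha^{-1}\det(p_{i_1},\dots,p_{i_{d-1}},x).
\]
We have $f_S(p_j)=0$ exactly when $j\in S$, so these forms are distinct. They
make up a set $F$ of size $N\le n^{d-1}$. A minor equal to $\alpha$, with last
column $j$ and remaining columns $S$, gives the pair $(f_S,j)$ with
$f_S(p_j)=1$, and different minors give different pairs. Hence there are at most
$I(A,F)$ such minors. Theorem~\ref{inc} with
$t=\lceil n^{\frac{2d-3}{2d-1}}\rceil$ yields
\[
I(A,F)=O\left(n^{d-1}+\frac{n^{2d-2}}{t^d}+nt^{d-1}\right)
      =O\left(n^{d-1+\frac1{2d-1}}\right).\qedhere
\]
\end{proof}

\begin{remark}
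The case $d=2$ of Theorem~\ref{inc} proves Theorem~\ref{st} as well. Given
$n\ge1$ points and $N\ge1$ lines, choose coordinates in which no line is
vertical and the points $(x_j,y_j)$ satisfy $x_1<\dots<x_n$ and $y_j>0$. The
matrix with columns $p_j=(1,x_j)/y_j$ has positive $2\times2$ minors. The $j$th
point lies on the line $y=ax+b$ exactly when the form $(u,v)\mapsto bu+av$
equals $1$ at $p_j$. Taking $t=\lceil(N^2/n)^{1/3}\rceil$ bounds the number of
incidences by $12(nN)^{2/3}+10n+N$.
\end{remark}

\section{Discussion and an open problem}\label{disc}

The argument of \cite{FRS} for the general upper bound uses only that the
maximal minors are nonzero. The proof above also uses their signs, and does so
only in Lemma~\ref{meet}. That lemma reduces a problem in $\R^d$ to one about a
sequence of $n$ orderings of a finite set. As a result, one count handles all
dimensions, and the planar case does not have to be proved first.

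Theorem~\ref{lower} shows that Theorem~\ref{main} is sharp for $d=2$. We make no
such claim for $d\ge3$. Theorem~\ref{inc} applies to arbitrary linear forms,
whereas the roughly $n^{d-1}$ forms $f_S$ are all built from the same $n$
columns. Can this dependence be used to lower the exponent to $d-1$ when $d\ge3$?

\end{document}
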